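# The Kirillov–Sakamoto path formula from a triangular Gram matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirillov and Sakamoto expressed the major-index generating function of paths through Kostka–Macdonald polynomials at $t=1$. We prove their theorem directly from the definition of these polynomials. The key point is that the Gram matrix of the monomial symmetric functions, with its rows suitably scaled, becomes triangular at $t=1$. No theorem about Macdonald polynomials is needed. Changing one inequality in the proof also establishes their conjectured formula for the statistic $\tau_\mu$.

## 1. The theorem

For a word $w=w_1\cdots w_r$ of positive integers, put $x_w=x_{w_1}\cdots x_{w_r}$ and, as in [KS],
$$\operatorname{maj}(w)=\sum_{i=1}^{r-1}(r-i)\,\chi(w_i<w_{i+1}),$$
where $\chi$ is $1$ on true statements and $0$ on false ones.

Let $\mu$ be a partition of $n$. Cut a word $w$ of length $n$ into consecutive blocks of lengths $\mu_1,\mu_2,\dots$, and let $\operatorname{maj}_\mu(w)$ be the sum of $\operatorname{maj}$ over the blocks. For a composition $\alpha$ of $n$, let $\mathcal P(\alpha)$ be the set of words, or *paths*, in which each letter $i$ occurs $\alpha_i$ times.

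**Theorem** ([KS, Theorem 5.7]). *For every composition $\alpha$ and partition $\mu$ of $n$,*
$$\sum_{w\in\mathcal P(\alpha)}q^{\operatorname{maj}_\mu(w)}=\sum_{\eta\vdash n}K_{\eta\alpha}\,K_{\eta\mu}(q,1).\tag{1}$$

Here the Kostka number $K_{\eta\alpha}$ is the coefficient of $x^\alpha$ in the Schur function $s_\eta$. The Kostka–Macdonald polynomial $K_{\eta\mu}(q,t)$ is defined in Section 3.

**Rows and columns.** The symbol $\operatorname{maj}_\mu$ has two meanings in [KS]. The proof of Theorem 5.7 there uses the one above, in which the blocks are the rows of a filling of $\mu$. Section 3.3.3 there instead sums $\operatorname{maj}$ over the columns. Call that statistic $\operatorname{maj}^{\rm col}_\mu$.

Rereading a filling by columns is a bijection of $\mathcal P(\alpha)$ that turns $\operatorname{maj}^{\rm col}_\mu$ into $\operatorname{maj}_{\mu'}$. So the Theorem is equivalent to
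$$\sum_{w\in\mathcal P(\alpha)}q^{\operatorname{maj}^{\rm col}_\mu(w)}=\sum_{\eta\vdash n}K_{\eta\alpha}\,K_{\eta\mu'}(q,1),$$
and both conventions are covered. The conjugate $\mu'$ is necessary here: for $\mu=(2)$ and $\alpha=(1,1)$, the column sum is $2$, whereas both sides of (1) equal $1+q$.

## 2. Known proofs and what is new

Write $(q)_r=(1-q)\cdots(1-q^r)$ and $(q)_\mu=\prod_i(q)_{\mu_i}$. I know three earlier routes to (1).

1. **Kirillov and Sakamoto [KS]** use a symmetry of $K_{\eta\mu}(q,t)$, Macdonald's evaluation of $J_\mu(x;1,t)$, a hook formula, and the Lascoux–Schützenberger theory of charge. They then convert charge into $\operatorname{maj}$.

2. **The Haglund–Haiman–Loehr formula [HHL]**, conjectured in [H], gives (1) after specialization and use of the $q\leftrightarrow t$ symmetry. It is a much deeper result.

3. **The shortest route I know** combines MacMahon's theorem on the major index [Mm] with the factorization
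$$\sum_\eta K_{\eta\mu}(q,1)\,s_\eta=(q)_\mu\,h_\mu\!\left[\frac{X}{1-q}\right],\tag{2}$$
which is due in dual form to Macdonald [M, VI.8, Example 7].

Given MacMahon's theorem, (2) is equivalent to (1), so quoting it only moves the difficulty. Its standard derivation uses the special value $P_\mu(x;1,t)=e_{\mu'}$ and the symmetry $K_{\eta\mu}(q,t)=K_{\eta'\mu'}(t,q)$. That symmetry rests on Macdonald's duality theorem and norm formula [M, VI.5–6]. One can instead start from $P_\mu(x;q,1)=m_\mu$ and the Cauchy identity, but this again uses a special-value theorem and the norm formula.

**What is new** is the Gram matrix argument in Lemma 1. It replaces all of this theory by a comparison of pole orders and Cramer's rule. The resulting proof needs no duality theorem, norm formula, special value of $P_\mu$, Macdonald operator, charge or RSK. It does not assume that $K_{\eta\mu}(q,t)$ is a polynomial, or even that it is defined at $t=1$. Beyond definitions, the only fact quoted is that the bases $h_\lambda$ and $m_\lambda$ are dual for the Hall scalar product.

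Lemma 2 is MacMahon's classical result. I include its standard sorting proof, familiar from the theory of $P$-partitions [S], so that no part of the work is left to a citation. Attributions are from memory, and the claim of novelty is to the best of my knowledge, since I could not search the literature.

## 3. Definitions

We use symmetric functions over $\mathbb Q(q,t)$, with the usual bases $m_\lambda,h_\lambda,p_\lambda,s_\lambda$. Partitions of $n$ are totally ordered by the lexicographic order $<$. Let $\ell(\lambda)$ be the number of parts of $\lambda$, and let $d_\lambda$ be the product of the factorials of the multiplicities of its parts.

The Hall scalar product satisfies [M, I.4]
$$\langle p_\lambda,p_\nu\rangle=\delta_{\lambda\nu}\,d_\lambda\prod_i\lambda_i,\qquad \langle h_\lambda,m_\nu\rangle=\delta_{\lambda\nu}.$$
For $z\in\{q,t\}$, let $\phi_z$ be the $\mathbb Q(q,t)$-algebra automorphism with $\phi_z(p_r)=p_r/(1-z^r)$. In plethystic notation, $\phi_zf=f[X/(1-z)]$. Macdonald's scalar product is
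$$\langle f,g\rangle_{q,t}=\langle\phi_q^{-1}\phi_tf,\;g\rangle .$$
Thus the $p_\rho$ are orthogonal for it, and
$$N_\rho:=\langle p_\rho,p_\rho\rangle_{q,t}=d_\rho\prod_i\frac{\rho_i(1-q^{\rho_i})}{1-t^{\rho_i}}.$$

The Macdonald polynomials $P_\mu$ are obtained from the $m_\mu$ by Gram–Schmidt orthogonalization:
$$P_\mu\in m_\mu+\operatorname{span}\{m_\lambda:\lambda<\mu\},\qquad \langle P_\mu,m_\nu\rangle_{q,t}=0\quad\text{for }\nu<\mu.\tag{3}$$
(Macdonald shows that only $\lambda$ below $\mu$ in dominance order occur [M, VI.4]. We do not need this.) Their integral forms are
$$J_\mu=c_\mu P_\mu,\qquad c_\mu=\prod_{s\in\mu}\bigl(1-q^{a(s)}t^{l(s)+1}\bigr),$$
where the arm $a(s)$ and leg $l(s)$ count the cells to the right of $s$ and below $s$, respectively. Finally, $K_{\eta\mu}(q,t)$ is defined by
$$\phi_tJ_\mu=\sum_\eta K_{\eta\mu}(q,t)\,s_\eta.\tag{4}$$
This is the definition in [M, VI.8], where $\phi_t^{-1}s_\eta$ is written $S_\eta(x;t)$.

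Call an element of $\mathbb Q(q)(t)$ *regular* if it has no pole at $t=1$. The regular elements form a ring, and setting $t=1$ is a homomorphism from this ring to $\mathbb Q(q)$.

## 4. The proof

**Lemma 1.** *For $\mu,\nu\vdash n$, the scalar product $\langle J_\mu,m_\nu\rangle_{q,t}$ is regular, and its value at $t=1$ is $\delta_{\mu\nu}\,(q)_\mu$.*

*Proof.* Write $m_\lambda=\sum_\rho b_{\lambda\rho}\,p_\rho$ with $b_{\lambda\rho}\in\mathbb Q$. Multiplying out $p_\lambda$ gives $d_\lambda m_\lambda$ plus multiples of those $m_\rho$ for which $\rho$ arises from $\lambda$ by merging parts. Merging makes a partition shorter and lexicographically larger. Inverting this triangular relation therefore gives
$$b_{\lambda\lambda}=1/d_\lambda,\qquad\text{and}\qquad b_{\lambda\rho}\ne0,\ \rho\neq\lambda\ \Longrightarrow\ \ell(\rho)<\ell(\lambda),\ \rho>\lambda.\tag{5}$$

Consider the scaled Gram matrix
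$$A_{\lambda\nu}=\langle c_\lambda m_\lambda,m_\nu\rangle_{q,t}=\sum_\rho b_{\lambda\rho}\,b_{\nu\rho}\,c_\lambda N_\rho .$$
At $t=1$, the factor $N_\rho$ has a pole of order $\ell(\rho)$, and $c_\lambda$ has a zero of order $\ell(\lambda)$. More precisely,
$$(1-t)^{\ell(\rho)}N_\rho\Big|_{t=1}=d_\rho\prod_i(1-q^{\rho_i}),\qquad \frac{c_\lambda}{(1-t)^{\ell(\lambda)}}\bigg|_{t=1}=d_\lambda\prod_i(q)_{\lambda_i-1}.$$
The first formula is immediate. For the second, if $\lambda$ has exactly $k$ rows of a given length, their last cells contribute $(1-t)\cdots(1-t^k)$ to $c_\lambda$. The other cells of row $i$ have arms $1,\dots,\lambda_i-1$, and contribute $(q)_{\lambda_i-1}$ at $t=1$.

By (5), every term of $A_{\lambda\nu}$ is therefore regular, and only the term $\rho=\lambda$ can survive at $t=1$. Its value is $d_\lambda b_{\nu\lambda}(q)_\lambda$. By (5) again, **$A$ is triangular at $t=1$**:
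$$A_{\lambda\lambda}\big|_{t=1}=(q)_\lambda,\qquad A_{\lambda\nu}\big|_{t=1}=0\quad\text{for }\lambda<\nu.\tag{6}$$

Now use (3) to write $J_\mu=c_\mu m_\mu+\sum_{\lambda<\mu}u_\lambda\,c_\lambda m_\lambda$ with $u_\lambda\in\mathbb Q(q,t)$. Then
$$\langle J_\mu,m_\nu\rangle_{q,t}=A_{\mu\nu}+\sum_{\lambda<\mu}u_\lambda A_{\lambda\nu}.\tag{7}$$
For $\nu<\mu$, the left side is zero by (3), as the lemma requires. These equations form a square linear system for the $u_\lambda$ with regular coefficients. By (6), its determinant at $t=1$ is $\prod_{\lambda<\mu}(q)_\lambda\ne0$. By Cramer's rule, every $u_\lambda$ is regular.

For $\nu\ge\mu$, we may now set $t=1$ in (7). By (6), the sum vanishes and the first term becomes $\delta_{\mu\nu}(q)_\mu$. ∎

**Lemma 2** (MacMahon). *For $r\geq1$, we have $(q)_r\,\phi_qh_r=\sum_w q^{\operatorname{maj}(w)}x_w$, summed over all words of length $r$.*

*Proof.* Expand in powers of $q$. Since $\phi_qp_j=\sum_{k\ge0,\,a\ge1}(q^kx_a)^j$, the function $\phi_qh_r$ is $h_r$ evaluated at the variables $q^kx_a$. It is thus the sum of $q^{k_1+\dots+k_r}x_w$ over all multisets of $r$ pairs $(k_i,w_i)$ with $k_i\ge0$ and $w_i\ge1$.

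List each multiset with the $k_i$ weakly increasing, breaking ties so that the $w_i$ weakly decrease. The lists obtained are exactly those for which the integers
$$g_0=k_1,\qquad g_i=k_{i+1}-k_i-\chi(w_i<w_{i+1})\quad(1\le i<r)$$
are all nonnegative. So multisets correspond bijectively to pairs consisting of an arbitrary word $w$ of length $r$ and an arbitrary vector $g\in\mathbb Z_{\ge0}^r$. Moreover,
$$k_1+\dots+k_r=\operatorname{maj}(w)+\sum_{i=0}^{r-1}(r-i)\,g_i.$$
Summing over $g$ produces the factor $1/(q)_r$. ∎

**Proof of the Theorem.** Since the $h_\nu$ and $m_\nu$ are dual for the Hall product,
$$\phi_q^{-1}\phi_tJ_\mu=\sum_\nu\langle J_\mu,m_\nu\rangle_{q,t}\,h_\nu.$$
Applying $\phi_q$ and using (4) gives
$$\sum_\eta K_{\eta\mu}(q,t)\,s_\eta=\sum_\nu\langle J_\mu,m_\nu\rangle_{q,t}\;\phi_qh_\nu .$$
The functions $\phi_qh_\nu$ do not involve $t$, so by Lemma 1 each $K_{\eta\mu}(q,t)$ is regular. Set $t=1$ and apply Lemma 1, then Lemma 2:
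$$\sum_\eta K_{\eta\mu}(q,1)\,s_\eta=\prod_i(q)_{\mu_i}\,\phi_qh_{\mu_i}=\sum_{w\text{ of length }n}q^{\operatorname{maj}_\mu(w)}x_w .$$
Comparing coefficients of $x^\alpha$ gives (1). ∎

## 5. A by-product: the tau statistic

For a word $w$ of length $r$, the box-ball statistic of [KS] is
$$\tau(w)=\operatorname{maj}(1w)=\operatorname{maj}(w)+r\,\chi(w_1>1).$$
Let $\tau_\mu$ be the sum of $\tau$ over the blocks of lengths $\mu_1,\mu_2,\dots$, and let $\tilde K_{\eta\mu}(q,t)=t^{\sum_i(i-1)\mu_i}K_{\eta\mu}(q,t^{-1})$.

**Corollary** ([KS, Conjecture 5.8]). *For every composition $\alpha$ and partition $\mu$ of $n$,*
$$q^{-\sum_{i\ge2}\alpha_i}\sum_{w\in\mathcal P(\alpha)}q^{\tau_\mu(w)}=\sum_{\eta\vdash n}K_{\eta\alpha}\,\tilde K_{\eta\mu}(q,1).$$

*Proof.* In the proof of Lemma 2, substitute $qx_a$ for $x_a$ for every $a\ge2$. This deletes the variables $q^0x_a$ with $a\ge2$, so it forbids the pairs $(0,a)$ with $a\ge2$.

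A sorted list contains a forbidden pair exactly when its first pair is forbidden. Hence the only change is that the condition $k_1\ge0$ becomes $k_1\ge\chi(w_1>1)$. Taking $g_0=k_1-\chi(w_1>1)$ replaces $\operatorname{maj}(w)$ by $\tau(w)$ in the formula for $k_1+\dots+k_r$. Therefore, summing over words of length $r$,
$$\sum_wq^{\tau(w)}x_w=\sum_wq^{\operatorname{maj}(w)}x_w\,\Big|_{x_a\mapsto qx_a\ (a\ge2)}.$$
Multiply these identities over the blocks and take the coefficient of $x^\alpha$:
$$\sum_{w\in\mathcal P(\alpha)}q^{\tau_\mu(w)}=q^{\sum_{i\ge2}\alpha_i}\sum_{w\in\mathcal P(\alpha)}q^{\operatorname{maj}_\mu(w)}.$$
The claim follows from (1) and $\tilde K_{\eta\mu}(q,1)=K_{\eta\mu}(q,1)$. ∎
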